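\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\kk}{\pre{\kappa}{\kappa}}
\newcommand{\markdef}[1]{\textbf{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pI}{\mathrm{I}}
\newcommand{\pII}{\mathrm{II}}
\newcommand{\PSP}{\mathsf{PSP}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Sig}{\mathbf{\Sigma}^1_1}
\newcommand{\Pii}{\mathbf{\Pi}^1_1}
\newcommand{\Del}{\mathbf{\Delta}^1_1}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\rs}{{\restriction}}
\newcommand{\conc}{{}^\smallfrown}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\tr}{tr}

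\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\begin{document}

\title{Separating perfect set properties in generalized Baire spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. Starting from an inaccessible cardinal above $\kappa$, we show that the perfect set property for closed subsets of $\kk$ does not imply the perfect set property for $\kappa$-analytic sets. We then determine all implications among the versions of this property for closed, $\kappa$-Borel, $\kappa$-bianalytic, $\kappa$-analytic and $\kappa$-coanalytic sets. In particular, it can hold for all $\kappa$-coanalytic sets and fail for a $\kappa$-analytic one, which is impossible in the classical setting. The large cardinal hypothesis is optimal.
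\end{abstract}

\maketitle

\section{Introduction}

Generalized descriptive set theory studies the definable subsets of the space $\kk$, for $\kappa$ an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. One of its oldest themes is the perfect set property. A set $A\subseteq\kk$ has this property if either $|A|\leq\kappa$ or $A$ contains a closed homeomorphic copy of $\pre{\kappa}{2}$. We write $\PSP(\Gamma)$ to say that all sets in the class $\Gamma$ have it. When $\kappa=\omega$, the property is provable for analytic sets and independent of $\ZFC$ for coanalytic ones. When $\kappa$ is uncountable, suitable Kurepa trees make it fail already for closed sets, and this happens in $\mathrm L$ (see \cite{MV,FHK,LMS}).

There are two main positive results.
\begin{enumerate}
\item After the L\'evy collapse of an inaccessible cardinal to $\kappa^+$, all $\kappa$-analytic sets have the perfect set property \cite[Proposition 9.9]{Lu}. Schlicht \cite{Sch} extended this to all sets definable from a $\kappa$-sequence of ordinals, and Schlicht and Szir\'aki \cite{SS} obtained stronger dichotomies in the same model.
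\item In $\ZFC$, the perfect set property for closed sets implies the one for $\kappa$-Borel sets. This is proved by Agostini, Motto Ros and Schlicht \cite[Theorem 5.15]{AMS}, for all of their generalized Polish spaces.
\end{enumerate}
Writing $\Sig$, $\Pii$ and $\Del$ for the $\kappa$-analytic, $\kappa$-coanalytic and $\kappa$-bianalytic sets, we thus have
\begin{equation}\label{eq:diagram}
\begin{gathered}
\PSP(\Sig)\Rightarrow\PSP(\Del)\Leftarrow\PSP(\Pii),\\
\PSP(\Del)\Rightarrow\PSP(\kappa\text{-Borel})\Leftrightarrow\PSP(\text{closed}).
\end{gathered}
\end{equation}

The basic question left by these results is whether $\PSP(\text{closed})$ implies $\PSP(\Sig)$. Consistency strength does not distinguish the two statements. Moreover, every $\kappa$-analytic set is the projection of a closed set, and the implication holds whenever the projection can be taken to be injective. To the best of our knowledge the question was open; see \cite{KLLS,LMS,SS} for the surrounding problems on separating regularity properties. The closest separations we know of show that other statements do not imply $\PSP(\text{closed})$. This is done in \cite{LMS} for the Hurewicz dichotomy for $\Sig$ sets, and in \cite{LHS} for the nonexistence of $\omega_1$-Kurepa trees.

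Our goal is to answer the question negatively, and to show that \emph{no implication holds beyond those in \eqref{eq:diagram}}. Given an inaccessible cardinal above $\kappa$, we construct forcing extensions in which:
\begin{itemize}[leftmargin=2pc]
\item all $\kappa$-Borel sets have the perfect set property and a $\Del$ set does not, and the size of this set may even lie strictly between $\kappa$ and $2^\kappa$ (Theorem~\ref{thm:delta});
\item $\PSP(\Pii)$ holds and $\PSP(\Sig)$ fails (Theorem~\ref{thm:three}\ref{three1});
\item $\PSP(\Sig)$ holds and $\PSP(\Pii)$ fails (Theorem~\ref{thm:three}\ref{three2});
\item $\PSP(\Del)$ holds while both $\PSP(\Sig)$ and $\PSP(\Pii)$ fail (Theorem~\ref{thm:three}\ref{three3}).
\end{itemize}
The resulting picture is summarized in Table~\ref{tab}. At successor cardinals, the same models separate the corresponding versions of the Hurewicz dichotomy (Corollary~\ref{cor:hurewicz}).

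Our terminology parallels that of \cite{AMS}, which builds on the games of \cite{CS}. There, a winning strategy in a Choquet game of length $\kappa$ is unfolded into a tree. The tree is superclosed, and hence can be used to produce perfect sets, when the second player can also survive the limit rounds. The same holds for forcing posets. We make a set $\kappa$-analytic by shooting clubs that witness membership in it. On the poset shooting such a club, the second player has no winning strategy at first, but has one as soon as a club has been shot. In the final model the witnesses for each single point can therefore be varied along a perfect set, and this is enough to give all closed sets the perfect set property. The points themselves cannot be varied.

Several ingredients have predecessors. L\"ucke \cite{Lu} showed that any subset of $\kk$ can be made $\Sig$ by ${<}\kappa$-closed $\kappa^+$-cc forcing. Our coding combines the familiar device of shooting clubs through generically added sets (as in \cite{MS,FHK}) with coding by canonical functions (as in \cite{AF,AHL}). Our criterion for coanalytic sets adapts Schlicht's perfect trees of Cohen generics \cite{Sch}. What is new is the analysis of perfect subsets in the coding extension (Section~\ref{sec:closed}), and the two constructions of Section~\ref{sec:sigmapi}.

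\section{Choquet games and perfect sets}\label{sec:games}

\subsection{Sets, trees, and games}

We work in $\ZFC$, and $\kappa$ is always an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. The space $\kk$ carries the topology generated by the sets $\{x\mid s\subseteq x\}$ for $s\in\pre{<\kappa}{\kappa}$. A \markdef{tree} is a set of sequences of length ${<}\kappa$ which is closed under initial segments, and $[S]$ is the set of branches of length $\kappa$ through the tree $S$. We call $S$ \markdef{superclosed} if it is nonempty, has no maximal nodes, and is closed under unions of chains of length ${<}\kappa$. Such a tree has a branch through every node.

The $\Sig$ sets are the projections $p[T]$ to the first coordinate of the sets $[T]$, for $T$ a tree on $\kappa\times\kappa$. Equivalently, they are the subsets of $\kk$ which are $\Sigma_1$-definable with parameters over $H(\kappa^+)$ (see \cite{Lu}). Their complements are the $\Pii$ sets, and $\Del=\Sig\cap\Pii$. In a forcing extension, $p[T]$ and its complement are always reinterpreted using the same tree $T$.

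A \markdef{Cantor scheme} is a monotone map $\varphi\colon\pre{<\kappa}{2}\to\pre{<\kappa}{\kappa}$, continuous at limit levels, such that $\varphi(u\conc0)$ and $\varphi(u\conc1)$ are incomparable for every $u$. It induces the injection $f_\varphi(y)=\bigcup_{\xi<\kappa}\varphi(y\rs\xi)$ of $\pre{\kappa}{2}$ into $\kk$. We call the range of such a map a \markdef{perfect set}. A set is \markdef{thin} if it contains no perfect set.

\begin{lemma}\label{lem:split}
Let $S$ be a superclosed tree and let $g\colon S\to\pre{<\kappa}{\kappa}$ be monotone. Suppose that every $s\in S$ has extensions $s_0,s_1\in S$ with $g(s_0)$ and $g(s_1)$ incomparable. Then there is a perfect set all of whose elements have the form $\bigcup_{\xi<\kappa}g(b\rs\xi)$ with $b\in[S]$.
\end{lemma}

\begin{proof}
Define $\psi\colon\pre{<\kappa}{2}\to S$ by setting $\psi(\emptyset)=\emptyset$, taking unions at limit levels, and letting $\psi(u\conc0)$ and $\psi(u\conc1)$ be extensions of $\psi(u)$ with incomparable images under $g$. Let $\varphi(u)=g(\psi(u))$ if $\lh(u)$ is not a limit, and take unions at limit levels. Then $\varphi$ is a Cantor scheme as required.
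\end{proof}

A perfect set is a closed homeomorphic copy of $\pre{\kappa}{2}$, by the proof of \cite[Theorem 3.6]{AMS}. Conversely, the range of a continuous injection $f\colon\pre{\kappa}{2}\to\kk$ contains a perfect set: apply Lemma~\ref{lem:split} with $g(u)$ the longest common initial segment of the points $f(y)$ for $y\supseteq u$ (cf.\ \cite[Lemma 2.9]{LMS}). So a set fails the perfect set property if and only if it is thin and has size ${>}\kappa$. Since every $\kappa$-Borel set is a continuous injective image of a closed set \cite[Corollary 4.2]{AMS}, we also have the following.

\begin{fact}[{\cite[Theorem 5.15]{AMS}}]\label{fct:borel}
$\PSP(\text{closed})$ implies $\PSP(\kappa\text{-Borel})$.
\end{fact}

We now consider the counterpart for posets of the $\kappa$-Choquet game.

\begin{definition}
In the \markdef{$\kappa$-Choquet game} on a poset $\QQ$, players $\pI$ and $\pII$ build a decreasing sequence of conditions in $\kappa$ rounds. In every round, including limit ones, $\pI$ moves first and $\pII$ answers. Player $\pII$ loses if at some limit round below $\kappa$ the conditions played so far have no lower bound, and wins otherwise. We call $\QQ$ \markdef{$\kappa$-Choquet} if $\pII$ has a winning strategy.
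\end{definition}

This is a standard form of strategic closure, and it passes to the cone below any condition. If $D\subseteq\QQ$ is dense and all decreasing sequences in $D$ of length ${<}\kappa$ have lower bounds in $\QQ$, then $\pII$ wins by always moving into $D$. In a $\kappa$-Choquet poset the intersection of fewer than $\kappa$ dense open sets is dense, since $\pI$ can enter them one at a time. Hence such a poset adds no sequences of ordinals of length ${<}\kappa$.

We identify $\Add(\kappa,1)$ with $\pre{<\kappa}{\kappa}$ and $\Col(\kappa,\alpha)$ with $\pre{<\kappa}{\alpha}$, ordered by extension. All products of posets have supports of size ${<}\kappa$. By \markdef{mutual genericity} we mean the following fact: if $M\subseteq W$ are transitive models of $\ZFC$ and $H$ is generic over $W$ for a poset in $M$, then every element of $\kk$ in $M[H]\cap W$ belongs to $M$.

\subsection{Unfolding strategies}

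The next lemma is the version for posets of the construction in \cite[Proposition 2.12]{AMS}.

\begin{lemma}\label{lem:unfold}
Let $\QQ$ be $\kappa$-Choquet, and let $D_\xi\subseteq\QQ$ be dense and open for $\xi<\kappa$. Then there is a superclosed tree $S$ of decreasing sequences of conditions with the following property. For every $\xi<\kappa$, distinct nodes of length $\xi+1$ have incompatible last entries, and these entries form a maximal antichain $A_\xi\subseteq D_\xi$.
\end{lemma}

\begin{proof}
Fix a winning strategy $\sigma$ for $\pII$. We build $S$ level by level. To each $s\in S$ we attach, coherently, a partial run according to $\sigma$ in which the moves of $\pII$ are the entries of $s$. The set $L_s$ of lower bounds of $s$ is then nonempty and open.

Suppose that $s$ has length $\xi$. The answers of $\sigma$ to the moves of $\pI$ in $L_s\cap D_\xi$ form a dense subset of $L_s$ contained in $D_\xi$. Choose a maximal antichain among them. For each $q$ in it, put $s\conc q$ into $S$ and choose a move of $\pI$ which produces $q$. At limit levels, put into $S$ every sequence all of whose proper initial segments are in $S$.

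By induction on $\xi$, conditions in $L_s$ and $L_t$ are incompatible for distinct $s,t$ of length $\xi$, and the union of these sets is dense. For density at a limit $\xi$, note that densely many conditions lie below an element of $A_\eta$ for every $\eta<\xi$, and that these elements form a node of length $\xi$. It follows that each $A_\xi$ is a maximal antichain.
\end{proof}

For ${<}\kappa$-closed posets, parts \ref{abs} and \ref{new} below are \cite[Proposition 7.3 and Lemma 7.6]{Lu}. Part \ref{absorb} is folklore.

\begin{corollary}\label{cor:unfold}
Let $\QQ$ be $\kappa$-Choquet and let $T$ be a tree on $\kappa\times\kappa$.
\begin{enumerate}
\item\label{abs} For $z\in\kk$, the statement $z\in p[T]$ is absolute between $V$ and its $\QQ$-generic extensions.
\item\label{new} If some condition forces that $p[T]$ has an element outside $V$, then $p[T]$ contains a perfect set in $V$.
\item\label{absorb} If $|\QQ|\leq\kappa$, then $\QQ\times\Add(\kappa,1)$ is forcing equivalent to $\Add(\kappa,1)$.
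\end{enumerate}
\end{corollary}

\begin{proof}
For \ref{abs} and \ref{new}, work below a condition forcing $(\dot z,\dot w)\in[T]$. Apply Lemma~\ref{lem:unfold} to the sets $D_\xi$ of conditions deciding $\dot z\rs\xi$ and $\dot w\rs\xi$. Along every $b\in[S]$ the decided values form a branch of $T$. Since $[S]\neq\emptyset$, taking $\dot z=\check z$ gives the nontrivial direction of \ref{abs}.

Now assume that $\dot z$ is forced to be outside $V$. Let $g(s)$ be the union, over $\xi<\lh(s)$, of the values of $\dot z\rs\xi$ decided by $s(\xi)$. Suppose that $s\in S$ has a last entry $q$. For some $\xi\geq\lh(s)$, two extensions of $q$ decide $\dot z\rs\xi$ differently. Each of them is compatible with an element of $A_\xi$. The two corresponding nodes extend $s$ and have incomparable images under $g$. So \ref{new} follows from Lemma~\ref{lem:split}.

For \ref{absorb}, write $\QQ=\{r_\xi\mid\xi<\kappa\}$, and let $D_\xi$ consist of the conditions which extend $r_\xi$ or are incompatible with it. Then the map sending a node of successor length to its last entry is a dense embedding into $\QQ$, so $\QQ$ is equivalent to $S$. The pairs of sequences of equal length are dense in $S\times\pre{<\kappa}{\kappa}$. They form a superclosed tree in which every node has exactly $\kappa$ immediate successors, and such a tree is isomorphic to $\pre{<\kappa}{\kappa}$.
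\end{proof}

We need a similar criterion for coanalytic sets. It is an instance of the method of \cite{Sch}, and we include a direct proof.

\begin{proposition}\label{prop:coan}
Let $B$ be the complement of $p[T]$. Suppose that some condition in $\Add(\kappa,1)$ forces that $B$ has an element outside $V$. Then $\Add(\kappa,1)$ forces that $B$ contains a perfect set.
\end{proposition}

\begin{proof}
All cones of $\Add(\kappa,1)$ are isomorphic, so there is a name $\tau$ which the trivial condition forces to be in $B\setminus V$. For $s\in\pre{<\kappa}{\kappa}$, let $\tau[s]$ be the longest sequence that $s$ forces to be an initial segment of $\tau$. It has length ${<}\kappa$, and every $s$ has extensions $s_0,s_1$ with $\tau[s_0]$ and $\tau[s_1]$ incomparable.

Let $\HH$ be the poset of partial functions of size ${<}\kappa$ from $\pre{<\kappa}{2}$ to $\pre{<\kappa}{\kappa}$. It is equivalent to $\Add(\kappa,1)$. If a function $q$ is defined on all proper initial segments of $u\in\pre{<\kappa}{2}$, let $q^*(u)$ be the concatenation of the sequences $q(u\rs\xi)$ for $\xi<\lh(u)$. Let $h$ be the generic function added by $\HH$, and put $g(u)=\tau[h^*(u)]$.

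The map $g$ satisfies the hypothesis of Lemma~\ref{lem:split}. Indeed, given $q\in\HH$ and $u$, take $u'\supseteq u$ longer than all elements of $\dom(q)$, and define $q$ on all initial segments of $u'$, including $u'$. We are still free to choose the values at $u'\conc0$ and $u'\conc1$, and we can choose them so as to force that $g(u'\conc0\conc0)$ and $g(u'\conc1\conc0)$ are incomparable.

It therefore suffices to reach a contradiction from the assumption that some $\bar q\in\HH$ forces
\[
\dot y\in\pre{\kappa}{2},\qquad \dot z=\bigcup\nolimits_{\xi<\kappa}g(\dot y\rs\xi)\in\kk,\qquad(\dot z,\dot w)\in[T].
\]
Call $q\leq\bar q$ \markdef{sharp} if there is $u_q$ such that $q$ forces $u_q\subseteq\dot y$, all proper initial segments of $u_q$ are in $\dom(q)$, and no $u\supseteq u_q$ is in $\dom(q)$. The sequence $u_q$ is unique, and we put $s_q=q^*(u_q)$. Note that $q$ forces $\tau[s_q]\subseteq\dot z$.

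\begin{claim}\label{claim:sharp}
The sharp conditions are dense below $\bar q$. The union $q$ of a decreasing sequence $(q_i)$ of sharp conditions of length ${<}\kappa$ is sharp, and $s_q=\bigcup_i s_{q_i}$. If $q$ is sharp and $\xi<\kappa$, then the set
\[
\{s_{q'}\mid q'\leq q\text{ is sharp and decides }\dot w\rs\xi,\text{ and }\lh(\tau[s_{q'}])\geq\xi\}
\]
is dense below $s_q$ in $\Add(\kappa,1)$.
\end{claim}

\begin{proof}[Proof of the Claim]
Given $q_0\leq\bar q$, choose increasing ordinals $\delta_n$ and conditions $q_{n+1}\leq q_n$ as follows. The ordinal $\delta_n$ exceeds the lengths of the elements of $\dom(q_n)$. The condition $q_{n+1}$ decides $\dot y\rs\delta_n$ and is defined on all of its initial segments. Then $\bigcup_n q_n$ is sharp.

If $q'\leq q$ are sharp, then $u_q\subseteq u_{q'}$. Thus in the second assertion $\bigcup_i u_{q_i}$ witnesses that $q$ is sharp.

For the last assertion, let $s_q\conc v$ be given. We may assume that $\tau[s_q\conc v]$ has length at least $\xi$. Any sharp $q'\leq q\cup\{(u_q,v)\}$ deciding $\dot w\rs\xi$ satisfies $s_{q'}\supseteq s_q\conc v$.
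\end{proof}

Fix a sharp $q_0$, and let $x\supseteq s_{q_0}$ be $\Add(\kappa,1)$-generic over $V$. In $V[x]$, use the claim to build a decreasing sequence $(q_\xi)_{\xi<\kappa}$ of sharp conditions with $s_{q_\xi}\subseteq x$, such that $q_{\xi+1}$ decides $\dot w\rs\xi$ and $\lh(\tau[s_{q_{\xi+1}}])\geq\xi$. At successor steps we use the genericity of $x$. At limit steps we take unions, which is possible because the sequence built so far is in $V$. Let $w$ be the union of the decided initial segments of $\dot w$. Then $(\tau^x\rs\xi,w\rs\xi)\in T$ for all $\xi<\kappa$. So $\tau^x\in p[T]$ in $V[x]$, contrary to the choice of $\tau$.
\end{proof}

\begin{corollary}\label{cor:coan}
Let $W$ be an $\Add(\kappa,1)$-generic extension of $W'$, let $T\in W'$, and let $B$ be the complement of $p[T]$. Suppose that in $W$ there is a $\kappa$-Choquet poset $\QQ$ of size ${\leq}\kappa$, some condition of which forces that $B$ has an element outside $W$. Then $B$ contains a perfect set in $W$.
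\end{corollary}

\begin{proof}
By Corollary~\ref{cor:unfold}\ref{abs}, the new element remains in $B$ after further forcing with $\Add(\kappa,1)$. By Corollary~\ref{cor:unfold}\ref{absorb}, we may thus assume that $\QQ=\Add(\kappa,1)$. Over $W'$, some condition of $\Add(\kappa,1)\times\Add(\kappa,1)$ then forces that $B$ has an element outside $W'$. This product is equivalent to $\Add(\kappa,1)$, so Proposition~\ref{prop:coan} applies in $W'$.
\end{proof}

\section{Coding by clubs}\label{sec:coding}

A \markdef{target} is a pair $a=(\alpha,x)$, where $\kappa\leq\alpha<\kappa^+$ and $x$ is a sequence of length at most $\kappa$ with values in $\alpha$. A set $e\subseteq\alpha$ of size ${<}\kappa$ is \markdef{$a$-closed} if $\delta(e)=e\cap\kappa$ is an ordinal and $\ran(x\rs\delta(e))\subseteq e$. In this case, let $\pi_e\colon e\to\otp(e)$ be the increasing bijection, and define the \markdef{trace}
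\[
\tr_a(e)=\bigl(\delta(e),\ \otp(e),\ \pi_e\circ(x\rs\delta(e))\bigr).
\]
It belongs to the set $\Omega=\kappa\times\kappa\times\pre{<\kappa}{\kappa}$, which has size $\kappa$.

\begin{definition}
Let $F$ be a partial function from $\Omega$ to $2$. An \markdef{$(F,a)$-chain} is a continuous $\subseteq$-increasing sequence $(e_i)$ of $a$-closed sets such that the ordinals $\delta(e_i)$ are strictly increasing and $F(\tr_a(e_i))=1$ for all $i$. The target $a=(\alpha,x)$ is \markdef{coded} by $F$ if there is an $(F,a)$-chain of length $\kappa$ with union $\alpha$.
\end{definition}

Being coded is a $\Sigma_1$ property over $H(\kappa^+)$ in the parameters $\kappa$ and $F$.

Given $F\colon\Omega\to2$ and a set $X$ of targets, let $\QQ_X$ be the following poset. Its conditions are the functions $c$ defined on fewer than $\kappa$ elements of $X$ such that each $c(a)$ is an $(F,a)$-chain of successor length ${<}\kappa$. A condition is strengthened by enlarging its domain and end-extending its chains. Thus $\QQ_X$ is a product of posets of size ${\leq}\kappa$, and it is $\kappa^+$-cc by the $\Delta$-system lemma. It is computed in the same way by all models which contain $F$ and $X$ and have the same sequences of ordinals of length ${<}\kappa$.

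\begin{lemma}\label{lem:choquet}
If all members of $X$ are coded by $F$, then $\QQ_X$ is $\kappa$-Choquet.
\end{lemma}

\begin{proof}
For each $a\in X$, fix a chain $\mathcal E_a$ witnessing that $a$ is coded. Let $D$ be the set of those $c$ such that, for every $a\in\dom(c)$, the last member of $c(a)$ occurs in $\mathcal E_a$. Then $D$ is dense. Along a decreasing sequence in $D$ of length ${<}\kappa$, the chain at $a$ either stabilizes, or its members have a union which occurs in $\mathcal E_a$ and can be appended to it. This gives a lower bound.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $U$ be an inner model of $U'$ with the same sequences of ordinals of length ${<}\kappa$, both satisfying $\ZFC$. Let $F,X,T,z\in U$, and suppose that all members of $X$ are coded by $F$ in $U'$. If some condition of $\QQ_X$ forces over $U$ that $z\in p[T]$, then $z\in p[T]$ holds in $U'$.
\end{lemma}

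\begin{proof}
Force with $\QQ_X$ over $U'$ below that condition. The filter is also generic over $U$, so $z\in p[T]$ in the extension. Now apply Lemma~\ref{lem:choquet} and Corollary~\ref{cor:unfold}\ref{abs} in $U'$.
\end{proof}

Let $\FF$ be the poset of partial functions from $\Omega$ to $2$ of size ${<}\kappa$. For a nonempty set $X$ of targets, let $\CC(X)=\FF*\dot\QQ_X$, where $\dot\QQ_X$ is defined from the generic function $F$ added by $\FF$.

\begin{proposition}\label{prop:coding}
The poset $\CC(X)$ is $\kappa$-Choquet and $\kappa^+$-cc. It forces that the targets coded by $F$ are exactly the members of $X$, and that for $a\in X$ this is witnessed by the generic chain at $a$.
\end{proposition}

\begin{proof}
The chain condition holds because both iterands have it. Call a pair $(f,c)$ \markdef{flat} of height $\delta$ if:
\begin{itemize}[leftmargin=2pc]
\item $f\in\FF$, and $\delta$ is the largest first coordinate of an element of $\dom(f)$;
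\item $c$ is a function defined on fewer than $\kappa$ elements of $X$;
\item each $c(a)$ is an $(f,a)$-chain of successor length whose last member $e$ satisfies $\delta(e)=\delta$.
\end{itemize}
We regard flat pairs as conditions of $\CC(X)$.

Let a condition, a target $a=(\alpha,x)\in X$ and an ordinal $\eta<\alpha$ be given. Extend the first coordinate of the condition to some $f$ which decides the second one to be $c$. For $b=(\beta,y)\in\dom(c)\cup\{a\}$ and $\delta<\kappa$, let $e_b$ be the union of $\delta$, $\ran(y\rs\delta)$, the last member of $c(b)$ if there is one, and $\{\eta\}$ if $b=a$. For club many $\delta$, we have $e_b\cap\kappa=\delta$ for all these $b$, and $\delta$ exceeds all first coordinates in $\dom(f)$. For such a $\delta$, append each $e_b$ to the chain at $b$ and set $f(\tr_b(e_b))=1$. This gives flat extensions of arbitrarily large height. It also shows that the generic chain at $a$ has length $\kappa$ and union $\alpha$.

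Next consider a decreasing sequence of flat conditions of limit length ${<}\kappa$. If the heights stabilize, then so does each chain, and the union is a lower bound. Otherwise let $\delta$ be the supremum of the heights, and let $f$ be the union of the first coordinates. For each target $b$ that occurs, let $e_b$ be the union of the members of its chains. Then $e_b$ is $b$-closed with $\delta(e_b)=\delta$, and $f$ is undefined on all triples with first coordinate $\delta$. We obtain a lower bound by appending the sets $e_b$ and putting $f(\tr_b(e_b))=1$. Hence $\CC(X)$ is $\kappa$-Choquet. Note that we remain free to give $f$ the value $0$ at any other triple with first coordinate $\delta$.

Finally, suppose that a flat $p_0$ forces that $\dot a=(\alpha,\dot x)$ is a target outside $X$ and that $(\dot e_i)_{i<\kappa}$ witnesses that it is coded. For a large $\theta$, choose elementary submodels $\mathfrak N_0\in\mathfrak N_1\in\dotsb$ of $H(\theta)$ of size ${<}\kappa$, containing all these objects, with $\mathfrak N_n\cap\kappa\in\kappa$. Choose flat conditions $p_{n+1}\leq p_n$ such that $p_{n+1}\in\mathfrak N_{n+1}$ lies in all dense open sets belonging to $\mathfrak N_n$. Let $\mathfrak N=\bigcup_n\mathfrak N_n$ and $\delta=\mathfrak N\cap\kappa$. Every element of $\mathfrak N$ of size ${<}\kappa$ is a subset of $\mathfrak N$, and the $p_n$ meet all dense open sets in $\mathfrak N$. Consequently:
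\begin{itemize}[leftmargin=2pc]
\item the heights of the $p_n$ are below $\delta$ and converge to it;
\item each target $b=(\beta,y)$ occurring in some $p_n$ is in $\mathfrak N$, and the members of its chains have union $\mathfrak N\cap\beta$;
\item the $p_n$ jointly decide $\dot x\rs\delta$ to be a sequence $t$ with values in $\mathfrak N\cap\alpha$;
\item every lower bound of the $p_n$ forces $\dot e_\delta=\bigcup_{i<\delta}\dot e_i=\mathfrak N\cap\alpha$.
\end{itemize}
So every lower bound forces $\tr_{\dot a}(\dot e_\delta)$ to be
\[
\rho=\bigl(\delta,\ \otp(\mathfrak N\cap\alpha),\ \pi_{\mathfrak N\cap\alpha}\circ t\bigr).
\]

We claim that $\rho\neq\tr_b(\mathfrak N\cap\beta)$ for every $b=(\beta,y)$ as above. If $\beta\neq\alpha$, then the second coordinates differ, because $\alpha,\beta\in\mathfrak N$. If $\beta=\alpha$, then $p_0$ forces $\dot x\neq y$. Hence some $p_n$ forces $\dot x\rs\xi\neq y\rs\xi$ for a specific $\xi<\delta$, and the third coordinates differ. Thus there is a lower bound forcing $F(\rho)=0$, a contradiction.
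\end{proof}

\section{The perfect set property for closed sets}\label{sec:closed}

From now on $\lambda>\kappa$ is inaccessible in $V$. Let $\PP=\prod_{i\in\Lambda}\PP_i$ be a product of ${<}\kappa$-closed posets, each of size ${<}\lambda$, which collapses every cardinal in the interval $(\kappa,\lambda)$. Then $\PP$ is ${<}\kappa$-closed, and it is $\lambda$-cc by the $\Delta$-system lemma. Let $G$ be $\PP$-generic over $V$, so that $\lambda=\kappa^+$ and $\kappa^{<\kappa}=\kappa$ in $V[G]$. Let $X\in V[G]$ be \emph{any} set of targets of size ${>}\kappa$, let $F*C$ be $\CC(X)$-generic over $V[G]$, and put
\[
W=V[G][F][C].
\]
Then $\lambda=\kappa^+$ in $W$, and $W$ has the same sequences of ordinals of length ${<}\kappa$ as $V$. In particular, the subproducts of $\PP$ remain ${<}\kappa$-closed in $W$.

\begin{lemma}\label{lem:frame}
For every $T\in H(\kappa^+)^W$ there are $I\subseteq\Lambda$ in $V$ with $|I|<\lambda$, and a nonempty $J\subseteq X$ in $V[G\rs I]$ of size ${\leq}\kappa$ in $V[G]$, such that the models
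\[
M=V[G\rs I][F][C\rs J]\qquad\text{and}\qquad N=V[G][F][C\rs J]
\]
have the following properties:
\begin{enumerate}
\item $T\in M$, and $\kk\cap M$ has size ${\leq}\kappa$ in $W$;
\item $N$ is a generic extension of $M$ by $\PP\rs(\Lambda\setminus I)$;
\item $W$ is a generic extension of $N$ by $\QQ_{X\setminus J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $T\subseteq\kappa$. By the $\kappa^+$-cc, $T$ has a nice name in $V[G]$ involving at most $\kappa$ flat conditions. This is a $\CC(J)$-name for some $J\subseteq X$ of size ${\leq}\kappa$. Both $J$ and the name are in $H(\kappa^+)^{V[G]}$, so by the $\lambda$-cc they belong to $V[G\rs I]$ for some $I$ of size ${<}\lambda$. The model $M$ is an extension of $V$ by a poset of size ${<}\lambda$, whence $(2^\kappa)^M<\lambda$. Since $\CC(J)\in V[G\rs I]$, the remaining assertions follow from the product lemma.
\end{proof}

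Whenever we consider finitely many trees or Cantor schemes in $W$, we let $I$, $J$, $M$ and $N$ be given by Lemma~\ref{lem:frame} for these objects.

\begin{lemma}\label{lem:thin}
In $W$, every subset of $\kk\cap V[G]$ is thin.
\end{lemma}

\begin{proof}
Let $\varphi\in M$ be a Cantor scheme, and pick $a\in X\setminus J$. By Proposition~\ref{prop:coding}, $a$ is coded in $W$ but not in $N$. Its generic chain therefore yields some $y\in\pre{\kappa}{2}$ outside $N$. Since $y$ can be computed from $\varphi$ and $f_\varphi(y)$, the point $f_\varphi(y)$ is not in $N$, and so it is not in $V[G]$.
\end{proof}

The next lemma says that a point which depends on the clubs can be moved by a $\kappa$-Choquet poset.

\begin{lemma}\label{lem:clubs}
Let $T\in N$, and let $B$ be either $p[T]$ or its complement. Suppose that in $W$ the set $B$ has an element outside $N$. Then in $W$ there is a $\kappa$-Choquet poset of size ${\leq}\kappa$, some condition of which forces that $B$ has an element outside $W$.
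\end{lemma}

\begin{proof}
By the $\kappa^+$-cc in $N$, there are $K\subseteq X\setminus J$ of size ${\leq}\kappa$, a $\QQ_K$-name $\tau$ and a condition $q\in\QQ_K$ such that $q$ forces over $N$, in $\QQ_{X\setminus J}$, that $\tau\in B\setminus N$. By Lemma~\ref{lem:choquet}, $\QQ_K$ is $\kappa$-Choquet in $W$.

Let $C'\ni q$ be $\QQ_K$-generic over $W$, and put $z=\tau^{C'}$. The model
\[
W^*=N[C'][C\rs(X\setminus(J\cup K))]
\]
is a $\QQ_{X\setminus J}$-generic extension of $N$ by a filter containing $q$. So $z\in B\setminus N$ holds in $W^*$, and $z\notin W$ by mutual genericity. The members of $K$ are coded in $W^*$, as witnessed by $C'$. Hence $W[C']=W^*[C\rs K]$ is an extension of $W^*$ by a $\kappa$-Choquet poset. By Corollary~\ref{cor:unfold}\ref{abs}, $z\in B$ holds in $W[C']$.
\end{proof}

\begin{theorem}\label{thm:closed}
In $W$, all closed subsets of $\kk$, and hence all $\kappa$-Borel ones, have the perfect set property.
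\end{theorem}

\begin{proof}
Let $T\in M$ be a tree on $\kappa$ with more than $\kappa$ branches in $W$, and pick $z\in[T]\setminus M$. By Corollary~\ref{cor:unfold}\ref{new}, it suffices to find in $W$ a $\kappa$-Choquet poset which adds a branch to $T$. If $z\notin N$, use Lemma~\ref{lem:clubs}. If $z\in N$, then some condition of $\PP\rs(\Lambda\setminus I)$ forces over $M$ that $T$ has a branch outside $M$. By mutual genericity, the same condition forces over $W$ that $T$ has a branch outside $W$. The assertion about $\kappa$-Borel sets follows from Fact~\ref{fct:borel}.
\end{proof}

Since $X$ was arbitrary, we can now code a counterexample. For a surjection $x\colon\kappa\to\alpha$ with $\alpha\geq\kappa$, let $w(x)\in\pre{\kappa}{2}$ code the relation $\{(i,j)\mid x(i)\leq x(j)\}$ by G\"odel pairing. The set $\mathrm{PW}$ of all such codes consists of the prewellorderings of $\kappa$ of length ${\geq}\kappa$. This set, and the map sending $w(x)$ to $(\alpha,x)$, are $\Delta_1$-definable over $H(\kappa^+)$.

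\begin{theorem}\label{thm:delta}
Let $\lambda>\kappa$ be inaccessible and let $\mu\geq\lambda$ be a cardinal. There is a forcing extension, with no new sequences of ordinals of length ${<}\kappa$ and preserving all cardinals ${\geq}\lambda$, in which:
\begin{enumerate}
\item $\lambda=\kappa^+$ and $2^\kappa\geq\mu$;
\item all $\kappa$-Borel subsets of $\kk$ have the perfect set property;
\item there is a thin $\Del$ set of size $\kappa^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\PP$ be the product of the posets $\Col(\kappa,\alpha)$ for $\kappa\leq\alpha<\lambda$ and of $\mu$ copies of $\Add(\kappa,1)$. Let $x_\alpha\colon\kappa\to\alpha$ be the generic surjections, and put $X=\{(\alpha,x_\alpha)\mid\kappa\leq\alpha<\lambda\}$. The first two assertions hold in $W$ by construction and by Theorem~\ref{thm:closed}.

The set $Z=\{w(x_\alpha)\mid\kappa\leq\alpha<\lambda\}$ has size $\kappa^+$, and it is thin by Lemma~\ref{lem:thin}. Let $w\in\mathrm{PW}$ code $x\colon\kappa\to\alpha$. By Proposition~\ref{prop:coding}, $w\in Z$ if and only if $(\alpha,x)$ is coded by $F$, and $w\notin Z$ if and only if $(\alpha,x')$ is coded by $F$ for some $x'\neq x$. Both conditions are $\Sigma_1$, so $Z$ is $\Del$.
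\end{proof}

\section{Analytic versus coanalytic sets}\label{sec:sigmapi}

Coding more targets can only make more $\Sig$ statements true. To preserve $\PSP(\Pii)$, we arrange that the generic can be replaced by one which asks for \emph{more} targets to be coded. To preserve $\PSP(\Sig)$, we arrange that it can be replaced by one which asks for \emph{fewer}. Each task is handled by a block of coordinates in the product $\PP$.

\subsection{Two blocks of coordinates}

The \markdef{$\Sigma$-block} has a coordinate $(\alpha,\gamma)$ for all $\kappa\leq\alpha<\lambda$ and $\gamma<\lambda$. At this coordinate we force with $\Col(\kappa,\alpha)$ and add a surjection $y_{\alpha,\gamma}\colon\kappa\to\alpha$. The targets of this block are
\[
X^\Sigma=\{(\kappa,y_{\kappa,\gamma})\mid\gamma<\lambda\}.
\]
The coordinates with $\alpha>\kappa$ contribute no targets.

The \markdef{$\Pi$-block} has a coordinate for each $\kappa\leq\alpha<\lambda$. The poset $\PP_\alpha$ at this coordinate consists of the pairs $(s,d)$ such that:
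\begin{itemize}[leftmargin=2pc]
\item $s\in\pre{<\kappa}{\alpha}$, and $d$ is a partial function from $\pre{<\kappa}{\alpha}$ to $2$ of size ${<}\kappa$;
\item $d(t)=1$ for all $t\subseteq s$;
\item no proper extension of $s$ is in $\dom(d)$.
\end{itemize}
It is ordered by extension in both entries, and we call $s$ the \markdef{stem}. The poset is ${<}\kappa$-closed: take the unions $s$ and $d$ of the two entries, and put $d(s)=1$ if $s$ is not yet in $\dom(d)$. We will repeatedly use the following observation.
\begin{itemize}[leftmargin=2pc]
\item[$(*)$] Let $(s,d)\in\PP_\alpha$, and let $\hat d\supseteq d$ be any partial function from $\pre{<\kappa}{\alpha}$ to $2$ of size ${<}\kappa$. If $\eta<\alpha$ occurs in no element of $\dom(\hat d)$, then $(s\conc\eta,\ \hat d\cup\{(s\conc\eta,1)\})$ is a condition below $(s,d)$.
\end{itemize}
The generic stems give a surjection $x_\alpha\colon\kappa\to\alpha$. The second entries give the characteristic function of a set $E_\alpha\subseteq\pre{<\kappa}{\alpha}$, which contains all proper initial segments of $x_\alpha$. The targets of this block are
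\[
X^\Pi=\{(\alpha,t)\mid\kappa\leq\alpha<\lambda,\ t\in\pre{<\kappa}{\alpha}\setminus E_\alpha\}.
\]

In the rest of this section, $\PP$ is the product over one or both of the blocks, $X$ is the union of the corresponding sets of targets, and $W$ is as in Section~\ref{sec:closed}.

\begin{lemma}\label{lem:counter}
If the $\Sigma$-block is present, then $\PSP(\Sig)$ fails in $W$. If the $\Pi$-block is present, then $\PSP(\Pii)$ fails in $W$.
\end{lemma}

\begin{proof}
In the first case, the $\Sig$ set $\{y\in\kk\mid(\kappa,y)\text{ is coded by }F\}$ equals $\{y_{\kappa,\gamma}\mid\gamma<\lambda\}$. It has size $\kappa^+$, and it is thin by Lemma~\ref{lem:thin}.

In the second case, let $Z$ be the set of those $w\in\mathrm{PW}$ which code a surjection $x\colon\kappa\to\alpha$ such that none of the targets $(\alpha,x\rs\xi)$ with $\xi<\kappa$ is coded by $F$. This set is $\Pii$. The condition on $x$ says that $x$ is a branch of the tree $S_\alpha$ of sequences all of whose initial segments are in $E_\alpha$. We show that $x_\alpha$ is the only branch of $S_\alpha$ in $W$. It will follow that $Z=\{w(x_\alpha)\mid\kappa\leq\alpha<\lambda\}$, which has size $\kappa^+$ and is thin by Lemma~\ref{lem:thin}.

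Suppose that $p_0\in\PP$ forces that $\dot x$ is another branch. We may assume that $p_0$ decides an initial segment of $\dot x$ which is incomparable with the stem of $p_0(\alpha)$. Write $p_n(\alpha)=(s_n,d_n)$, and let $p_{n+1}\leq p_n$ decide $\dot x\rs\delta_n$, where the $\delta_n$ are increasing and $\delta_n$ exceeds the lengths of the elements of $\dom(d_n)$. The union $u$ of the decided sequences is not in any $\dom(d_n)$, and it is incomparable with $\bigcup_n s_n$. So there is a lower bound of the $p_n$ which forces $u\notin E_\alpha$, a contradiction.

Thus $S_\alpha$ has a single branch in $V[G]$, where $|\alpha|=\kappa$. By Corollary~\ref{cor:unfold}\ref{new}, $\CC(X)$ adds no further branch.
\end{proof}

\subsection{Changing the generic}

Given $M$ and $N$ as in Lemma~\ref{lem:frame}, let $M^\Sigma$ be the extension of $M$ by the part of $G$ on the coordinates of the $\Sigma$-block outside $I$. Thus $M\subseteq M^\Sigma\subseteq N$. We have $M^\Sigma=M$ if the $\Sigma$-block is absent, and $M^\Sigma=N$ if the $\Pi$-block is absent. We write $\dot X$ for the canonical name for $X$ over $M$ or over $M^\Sigma$.

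\begin{lemma}\label{lem:more}
Assume that the $\Sigma$-block is present. Let $T\in M$, and let $B$ be the complement of $p[T]$ in $W$. If $B$ has an element which is outside $N$ or in $M^\Sigma\setminus M$, then $B$ contains a perfect set in $W$.
\end{lemma}

\begin{proof}
Pick a coordinate $i=(\alpha,\gamma)\notin I$ with $\alpha>\kappa$. The set $X$ does not depend on this coordinate, so $W$ is a $\Col(\kappa,\alpha)$-generic extension of
\[
W'=V[G\rs(\Lambda\setminus\{i\})][F][C].
\]
We have $T\in W'$. Moreover $|\alpha|=\kappa$ in $W'$, so that $\Col(\kappa,\alpha)\cong\Add(\kappa,1)$ there. By Corollary~\ref{cor:coan}, it suffices to find in $W$ a $\kappa$-Choquet poset of size ${\leq}\kappa$ which adds an element to $B$. If $B\not\subseteq N$, this is Lemma~\ref{lem:clubs}.

So let $z\in B\cap(M^\Sigma\setminus M)$. By the $\lambda$-cc in $M$, there are a set $K\in M$ of fewer than $\lambda$ coordinates of the $\Sigma$-block, disjoint from $I$, and a $\PP\rs K$-name $\tau\in M$ for $z$. By Lemma~\ref{lem:transfer}, applied to $N\subseteq W$, no condition of $\QQ_{X\setminus J}$ forces $z\in p[T]$ over $N$. Hence some $p\in G\rs(\Lambda\setminus I)$ forces over $M$ that
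\begin{equation}\label{eq:more}
\tau\notin M\quad\text{and}\quad\Vdash_{\QQ_{\dot X\setminus J}}\tau\notin p[T].
\end{equation}
Enlarge $K$ so that it contains all coordinates of the $\Sigma$-block in the support of $p$. In $W$, the poset $\PP\rs K$ is ${<}\kappa$-closed and has size ${\leq}\kappa$. Let $H\ni p\rs K$ be $\PP\rs K$-generic over $W$. By mutual genericity $\tau^H\notin W$, and it remains to show that $\tau^H\notin p[T]$ in $W[H]$.

For each $\alpha$ there are $\lambda$ coordinates $(\alpha,\gamma)$ outside $I\cup K$. So in $M$ there is a bijection $\rho$, preserving first entries, from the coordinates of the $\Sigma$-block outside $I\cup K$ onto those outside $I$. Define a filter $G^*$ on $\PP\rs(\Lambda\setminus I)$ as follows. On $K$ it is $H$. At any other coordinate $j$ of the $\Sigma$-block, it is the part of $G$ at $\rho(j)$. On the $\Pi$-block, if present, it agrees with $G$.

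Then $G^*$ is generic over $M$, it contains $p$, and $M[G^*]=N[H]$. The set $X^*=\dot X^{G^*}$ includes $X$, because all the old generic functions still occur. Thus $\QQ_{X\setminus J}$ is a factor of $\QQ_{X^*\setminus J}$. By \eqref{eq:more} and the upward absoluteness of $\Sig$ statements, $\QQ_{X\setminus J}$ forces $\tau^H\notin p[T]$ over $N[H]$. Since $W[H]$ is a $\QQ_{X\setminus J}$-generic extension of $N[H]$, we are done.
\end{proof}

\begin{lemma}\label{lem:fewer}
Assume that the $\Pi$-block is present, and let $T\in M$. If in $W$ the set $p[T]$ has an element outside $M^\Sigma$, then it contains a perfect set in $W$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:unfold}\ref{new}, it suffices to find in $W$ a $\kappa$-Choquet poset which adds an element to $p[T]$. By Lemma~\ref{lem:clubs}, we may assume that the given element is in $N$.

Let $\RR$ be the product of the $\PP_\alpha$ over the coordinates of the $\Pi$-block outside $I$, and let $G_\RR$ be the corresponding part of $G$. Then $N=M^\Sigma[G_\RR]$. There are an $\RR$-name $\tau\in M^\Sigma$ and $p\in G_\RR$ such that $p$ forces over $M^\Sigma$ that
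\begin{equation}\label{eq:fewer}
\tau\notin M^\Sigma\quad\text{and some condition of }\QQ_{\dot X\setminus J}\text{ forces }\tau\in p[T].
\end{equation}
Let $G'\ni p$ be $\RR$-generic over $W$, with associated objects $x'_\alpha$ and $E'_\alpha$. Let $G^*$ be the set of all $r\in\RR$ such that, at each coordinate $\alpha$, the stem of $r(\alpha)$ is an initial segment of $x'_\alpha$, and the second entry of $r(\alpha)$ is contained in the characteristic function of $E_\alpha\cup E'_\alpha$. This is a filter containing $p$.

\begin{claim}\label{claim:generic}
The filter $G^*$ is $\RR$-generic over $M^\Sigma$, and $\tau^{G^*}\notin W$.
\end{claim}

\begin{proof}[Proof of the Claim]
We argue with $\RR\times\RR$ over $M^\Sigma$, for which $G_\RR\times G'$ is generic. Given a pair $(q,q')$ and a coordinate $\alpha$, write $q(\alpha)=(s,d)$ and $q'(\alpha)=(s',d')$. Call the pair \markdef{aligned} if $\dom(d)=\dom(d')$ at every coordinate.

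Aligned pairs are dense. Indeed, at each coordinate in one of the two supports, take $\eta$ occurring in no element of $D=\dom(d)\cup\dom(d')$. Extend the stems to $s\conc\eta$ and $s'\conc\eta$, and extend $d$ and $d'$ to $D\cup\{s\conc\eta,s'\conc\eta\}$ by the value $1$.

For an aligned pair, let $q\vee q'\in\RR$ be the condition with value $(s',\max(d,d'))$ at each coordinate. We prove the following amalgamation property.
\begin{itemize}[leftmargin=2pc]
\item[$(**)$] If $(q,q')$ is aligned and $r_0,r_1\leq q\vee q'$, then there are $\hat q\leq q$ and $q'_0,q'_1\leq q'$ such that $(\hat q,q'_i)$ forces $r_i\in G^*$ for $i=0,1$.
\end{itemize}
Fix a coordinate $\alpha$ in the support of $r_0$ or $r_1$, and write $r_i(\alpha)=(s_i,d_i)$. Let $q'_i(\alpha)$ have stem $s_i$, and let its second entry agree with $d'$ on $\dom(d')$ and with $d_i$ on the rest of $\dom(d_i)$. This is a condition: an initial segment of $s_i$ which lies in $\dom(d')$ cannot properly extend $s'$, so it is an initial segment of $s'$ and has value $1$. To define $\hat q(\alpha)$, extend $d$ by the value $0$ to $\dom(d_0)\cup\dom(d_1)$, and apply $(*)$.

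Now $(\hat q,q'_i)$ forces $s_i\subseteq x'_\alpha$. It also forces that the characteristic function of $E_\alpha\cup E'_\alpha$ equals $\max(d,d')=d_i$ on $\dom(d)$, and equals $\max(0,d_i)=d_i$ on the rest of $\dom(d_i)$. This proves $(**)$.

Taking $r_0=r_1$ in a given dense subset of $\RR$, we see from $(**)$ that $G^*$ is generic. Next suppose that $\tau^{G^*}\in N$. Then some aligned pair $(q,q')\leq(p,p)$ forces that $\tau^{G^*}$ is the evaluation of a fixed $\RR$-name $\nu$ by the first generic filter. Since $q\vee q'\leq p$, by \eqref{eq:fewer} there are $\xi<\kappa$ and $r_0,r_1\leq q\vee q'$ which decide $\tau(\xi)$ differently. Apply $(**)$, and extend $\hat q$ to decide $\nu(\xi)$. This gives a contradiction. Hence $\tau^{G^*}\in N[G']\setminus N$, and $\tau^{G^*}\notin W$ by mutual genericity.
\end{proof}

The set which $G^*$ adds at a coordinate $\alpha$ is $E_\alpha\cup E'_\alpha\supseteq E_\alpha$. Therefore $X^*=\dot X^{G^*}$ is a subset of $X$, and all its members are coded in $W[G']$. By \eqref{eq:fewer} and Lemma~\ref{lem:transfer}, applied to $M^\Sigma[G^*]\subseteq W[G']$ and $X^*\setminus J$, we get $\tau^{G^*}\in p[T]$ in $W[G']$. So the poset $\RR$, which is ${<}\kappa$-closed in $W$, adds an element to $p[T]$.
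\end{proof}

\begin{theorem}\label{thm:three}
Let $\lambda>\kappa$ be inaccessible. Each of the following holds in a forcing extension with no new sequences of ordinals of length ${<}\kappa$, in which $\lambda=\kappa^+$:
\begin{enumerate}
\item\label{three1} $\PSP(\Pii)$ holds and $\PSP(\Sig)$ fails;
\item\label{three2} $\PSP(\Sig)$ holds and $\PSP(\Pii)$ fails;
\item\label{three3} $\PSP(\Del)$ holds, and both $\PSP(\Sig)$ and $\PSP(\Pii)$ fail.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the $\Sigma$-block for \ref{three1}, the $\Pi$-block for \ref{three2}, and both blocks for \ref{three3}. The failures are given by Lemma~\ref{lem:counter}.

Let $B\in W$ be a set of size ${>}\kappa$ in the class for which the perfect set property is claimed. Choose $M$ containing a tree which defines it; in case \ref{three3}, take one tree for $B$ and one for its complement. Then $B$ has an element $z\notin M$.

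In case \ref{three1} we have $M^\Sigma=N$, so Lemma~\ref{lem:more} applies. In case \ref{three2} we have $M^\Sigma=M$, so Lemma~\ref{lem:fewer} applies. In case \ref{three3}, apply Lemma~\ref{lem:more} to the $\Pii$ definition of $B$ if $z\in M^\Sigma$, and apply Lemma~\ref{lem:fewer} to its $\Sig$ definition otherwise. In each case $B$ contains a perfect set in $W$.
\end{proof}

Exactly six assignments of truth values are compatible with \eqref{eq:diagram}. Table~\ref{tab} lists them, and we conclude that all of them occur.

\begin{corollary}
If $\ZFC$ is consistent with the existence of an inaccessible cardinal, then every assignment of truth values to $\PSP(\mathrm{closed})$, $\PSP(\Del)$, $\PSP(\Sig)$ and $\PSP(\Pii)$ which respects \eqref{eq:diagram} is consistent with $\ZFC$, already for $\kappa=\omega_1$.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{cccc|l}
closed, $\kappa$-Borel & $\Del$ & $\Sig$ & $\Pii$ & model\\ \hline
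no & no & no & no & $\mathrm L$\\
yes & no & no & no & Theorem~\ref{thm:delta}\\
yes & yes & no & no & Theorem~\ref{thm:three}\ref{three3}\\
yes & yes & no & yes & Theorem~\ref{thm:three}\ref{three1}\\
yes & yes & yes & no & Theorem~\ref{thm:three}\ref{three2}\\
yes & yes & yes & yes & \cite{Sch}
\end{tabular}
\medskip
\caption{The possible extents of the perfect set property.}\label{tab}
\end{table}

\section{Final remarks and open questions}

The inaccessible cardinal cannot be omitted from any of our four models, because $\PSP(\text{closed})$ already implies that $\kappa^+$ is inaccessible in $\mathrm L$ (see \cite[Section 7]{Lu} and the introduction of \cite{SS}).

A set $A\subseteq\kk$ satisfies the \markdef{Hurewicz dichotomy} if it is covered by $\kappa$ many $\kappa$-Lindel\"of sets or contains a closed homeomorphic copy of $\kk$. Our separations carry over to this property.

\begin{corollary}\label{cor:hurewicz}
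Let $\kappa$ be a successor cardinal. In the models of Theorems~\ref{thm:delta} and~\ref{thm:three}, a subset of $\kk$ satisfies the Hurewicz dichotomy if and only if it has the perfect set property. In particular, the Hurewicz dichotomy for $\Pii$ sets, and a fortiori for closed sets, does not imply the one for $\Sig$ sets.
\end{corollary}

\begin{proof}
Since $\kappa$ is not weakly compact, the perfect set property of a set implies its Hurewicz dichotomy \cite[Proposition 2.7]{LMS}. Since moreover $\PSP(\text{closed})$ holds, a set covered by $\kappa$ many $\kappa$-Lindel\"of sets has size ${\leq}\kappa$ \cite[Corollary 2.8]{LMS}. Finally, a set containing a copy of $\kk$ is not thin.
\end{proof}

Our arguments rely on the upward absoluteness of $\Sig$ statements, and they do not treat the higher levels of the $\kappa$-projective hierarchy.

\begin{question}
Let $n\geq2$. Are $\PSP(\mathbf\Sigma^1_n)$ and $\PSP(\mathbf\Pi^1_n)$ independent of each other?
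\end{question}

Theorem~\ref{thm:closed} allows us to code any subset of $\kk$ that lies in $V[G]$, but not the clubs used for the coding. In particular, it does not produce a simply definable well-order of the whole space.

\begin{question}
Is $\PSP(\text{closed})$ consistent with the existence of a $\Sig$ well-order of $\kk$?
\end{question}

\end{document}
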